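\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Ps}{{\mathfrak P}_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bfA}{{\bf A}}
\newcommand{\bfB}{{\bf B}}
\newcommand{\bfC}{{\bf C}}
\newcommand{\bfD}{{\bf D}}
\newcommand{\bfX}{{\bf X}}
\newcommand{\bfY}{{\bf Y}}
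\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\Jan}{{\sf Jan}}

\begin{document}

\title{On the countable subalgebras of the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We study embeddings into the Medvedev lattice that preserve implication.
We prove that a countable Brouwer algebra is embeddable if and only if its
least element is meet-irreducible and its greatest element is
join-irreducible. Sorbi proved this for finite algebras in 1991, and it is
false for algebras of size $\aleph_1$. We also prove that every countable
Brouwer algebra embeds into a subinterval of any given infinite interval.
It follows that intuitionistic propositional logic is strongly complete for
the factors of the lattice, and that every infinite interval contains a
degree whose factor has exactly this logic as its theory.
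Finally we show that every countable distributive lattice embeds into every
nontrivial interval of the Medvedev degrees of $\Pi^0_1$ classes, which
settles a question left open by Binns and Simpson.
\end{abstract}

\section{Introduction}

The Medvedev lattice $\M$ was proposed in \cite{Medvedev} as a precise form
of Kolmogorov's calculus of problems. It carries an implication as well as a
join and a meet, and a basic question is which configurations of problems can
occur in it, that is, which Brouwer algebras are embeddable into $\M$.
Sorbi gave the answer for finite algebras \cite{Sorbi1991} and, with
implication left out, for countable lattices \cite{Sorbi1990,Sorbi1996}.
The criterion is the same in both cases. The common generalization, to
countable algebras with their implication, has remained open.
We prove it in Theorem~\ref{main}. In Theorem~\ref{intervals} we show that,
if the endpoints are allowed to move, all countable Brouwer algebras occur
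inside every infinite interval of $\M$.

We start with the definitions. For {\em mass problems\/}
$\A,\B\subseteq\omega^\omega$ we write $\A\leq_M\B$ if some partial
computable functional maps every element of $\B$ to an element of $\A$.
The degrees of this preorder form the distributive lattice $\M$, with join
and meet given by
$$
\A+\B=\{f\oplus g: f\in\A,\ g\in\B\},\qquad
\A\times\B=0\concat\A\cup 1\concat\B .
$$
The least degree $\0$ consists of the mass problems with a computable element,
and the greatest degree $\1$ is that of $\emptyset$.
A {\em Brouwer algebra\/} is a distributive lattice with endpoints $0\neq 1$
in which, for all $a$ and $b$, there is a least $c$ with $a+c\geq b$.
This element is written $a\to b$. Brouwer algebras are the order duals of
Heyting algebras. Medvedev showed that $\M$ is one, with
$$
\A\to\B=\{e\concat g:\forall f\in\A\;(\Phi_e(g\oplus f)\in\B)\}.
$$
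An {\em embedding\/} of Brouwer algebras is an injection preserving
$+$, $\times$, $\to$, $0$ and~$1$. If $\bfA<_M\bfB$ then the interval
$[\bfA,\bfB]$ is a Brouwer algebra, in which the implication from $\bfX$ to
$\bfY$ is $\bfA+(\bfX\to\bfY)$. The intervals $[\0,\bfB]$ with $\bfB\neq\0$
are the {\em factors\/} $\M/\bfB$.

General accounts of $\M$ are Sorbi \cite{Sorbi1996} and Hinman \cite{Hinman}.
To our knowledge, embeddings of infinite Brouwer algebras have so far been
obtained only in special cases, notably by Skvortsova \cite{Skvortsova}, who
used one to find a factor whose theory is intuitionistic logic.
Sorbi and Terwijn \cite{SorbiTerwijn} and Kuyper \cite{Kuyper} continue the
study of the factors and their theories.

Our method for Theorem~\ref{intervals} draws on Terwijn's paper \cite{Terwijn} on the intervals of
$\M$. There a family of mass problems is indexed by the points of Cantor
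space, and the index is written into the solutions. Such families are placed
in a given interval by a construction, going back to \cite{SorbiTerwijn},
that defeats each functional with a single witness and uses prefixes to keep
later witnesses out of its way. We use a similar indexing in
Section~\ref{basic} and the witnesses in Section~\ref{sec:intervals}.
We also use Sorbi's mass problems $\{x: x\not\leq_T u\}$ and his way of
exploiting their density \cite{Sorbi1991,SorbiTerwijn}.
The main new step is Lemma~\ref{implication}, which recovers a solution of
$a\to b$ from an arbitrary reduction by a compactness argument.

For computability theory we rely on Odifreddi \cite{Odifreddi}.
We write $\Phi_e$ for the functional with index $e$, $\sqsubseteq$ for the
initial segment relation, and $[s]$ for the set of extensions in $2^\omega$
of a binary string $s$. Clopen subsets of $2^\omega$ are coded by numbers,
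and finite tuples of numbers and functions are coded by functions, in a
fixed effective way. We often write a mass problem for its degree.
A function $z$ is a {\em name\/} of $h$ if the nonzero entries of $z$ are,
in order, $h(0)+1,h(1)+1,\ldots$

\section{Mass problems indexed by clopen sets} \label{basic}

In this section we assign mass problems to the elements of a countable
Brouwer algebra $L$ and show that the assignment respects the operations.
It depends on some parameters, which will be chosen differently in
Sections \ref{sec:M} and~\ref{sec:intervals}.

Every countable distributive lattice with $0\neq 1$ embeds, preserving $0$
and $1$, into the countable atomless Boolean algebra
(cf.\ \cite{BalbesDwinger}). Hence we can fix clopen sets
$V_a\subseteq 2^\omega$, $a\in L$, with
\begin{equation} \label{clopen}
\begin{gathered}
V_{a+b}=V_a\cap V_b,\qquad V_{a\times b}=V_a\cup V_b,\qquad
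V_0=2^\omega,\qquad V_1=\emptyset,\\
a\leq b\iff V_b\subseteq V_a .
\end{gathered}
\end{equation}
Let $\V=\{V_a:a\in L\}$. Neither $L$ nor $\V$ is assumed to be computable.

A {\em setting\/} consists of a set $D\subseteq 2^{<\omega}$, pairwise Turing
incomparable functions $u_t$, $t\in D$, and a mass problem $\Z$, such that
one of the following holds:
\begin{enumerate}[(S1)]
\item $\Z=\emptyset$.
\item $\Z=\omega^\omega$.
\item $D=\emptyset$, and $\Z$ is closed under inserting finitely many zeros
before each entry of a function.
\end{enumerate}
We say that something is computed {\em uniformly\/} if the functional that
does it is independent of the setting.

A {\em claim\/} is a triple $(k,p,x)$ with $k\in\omega$, $p\in 2^\omega$ and
$x\in\omega^\omega$. We call $p$ its {\em path}. The claim is {\em valid\/} if
$$
x\not\leq_T u_t\quad\mbox{for all $t\in D$ with $t\sqsubseteq p$ and $|t|\geq k$.}
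$$
Only countably many functions are computable from some $u_t$. Therefore
\begin{equation} \label{dense}
\mbox{for all $p\in 2^\omega$ and $\sigma\in\omega^{<\omega}$ there is
$x\sqsupseteq\sigma$ such that $(0,p,x)$ is valid.}
\end{equation}
For clopen $V$ let $\Y(V)$ be the set of valid claims with path in $V$. Define
\begin{align*}
\TT&=\{(V,W,y,y'): V,W\in\V,\ y\in\Y(V-W),\ y'\in\Y(W-V)\},\\
F(a)&=0\concat\Y(V_a)\;\cup\;1\concat\TT\;\cup\;2\concat\Z .
\end{align*}
The first entry of an element of $F(a)$ is its {\em tag}.
One may think of a path as a world in a Kripke model, and of an element of
$\TT$ as evidence that two incomparable worlds have been claimed.
Such evidence counts as a contradiction, so it solves every $F(a)$.

\begin{lemma} \label{combine}
Given $m\geq 1$, sets $W_1,\ldots,W_m\in\V$, and claims $y_i\in\Y(W_i)$, we
can uniformly compute an element of
$0\concat\Y(W_1\cap\ldots\cap W_m)\cup 1\concat\TT$.
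\end{lemma}
\begin{proof}
Compute the sets $I_i=\{j:\mbox{the path of $y_i$ is in $W_j$}\}$, and note
that $i\in I_i$. If they form a chain, the largest one, say $I_i$, contains
every $j$, and we output $0\concat y_i$. Otherwise there are
$j\in I_i-I_{i'}$ and $j'\in I_{i'}-I_i$ for some $i$ and $i'$, and we output
$1\concat(W_j,W_{j'},y_i,y_{i'})$.
\end{proof}

\begin{lemma} \label{lattice}
Let $a,b\in L$. If $a\leq b$ then $F(b)\subseteq F(a)$. Furthermore,
$F(a)\times F(b)\leq_M F(a\times b)$ and $F(a+b)\leq_M F(a)+F(b)$, both
uniformly. Hence $F$ induces a lattice homomorphism from $L$ to $\M$.
\end{lemma}
\begin{proof}
The inclusion follows from (\ref{clopen}). Elements with tag $1$ or $2$
belong to every $F(c)$, so for the two reductions only tag $0$ needs
attention. A path in $V_a\cup V_b$ can be effectively placed in $V_a$ or in
$V_b$, which gives the first reduction. The second is Lemma~\ref{combine}
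with $W_1=V_a$ and $W_2=V_b$.
\end{proof}

\noindent
The next lemma says that a claim with path in $[s]$ is of no help in
producing a claim with path outside $[s]$.

\begin{lemma} \label{extract}
Let $U$ be a clopen set disjoint from $[s]$, and let
$\sigma\in\omega^{<\omega}$. Suppose that $\Phi_e(g\oplus y)\in\Y(U)$ for
every valid claim $y=(0,q,x)$ with $q\sqsupseteq s$ and $x\sqsupseteq\sigma$.
Then we can uniformly compute an element of $\Y(U)$ from $e$, $g$, $s$ and
$\sigma$.
\end{lemma}
\begin{proof}
Search for strings $s\sqsubseteq s_0\sqsubseteq s_1\sqsubseteq\ldots$ and
$\sigma\sqsubseteq\sigma_0\sqsubseteq\sigma_1\sqsubseteq\ldots$ such that
$\Phi_e$, using only $g$ and the part $(0,s_i,\sigma_i)$ of its input claim,
outputs the first component $k$ of a claim and the first $i$ bits of its path.
By (\ref{dense}) every $(0,s_i,\sigma_i)$ extends to a valid claim, so the
search never fails. The outputs for different $i$ are consistent, and so they
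determine a number $k$ and a path $p$. By (\ref{dense}) again, every
initial segment of $p$ extends to an element of $U$. Hence $p\in U$.

Let $k'=\max(k,|s|)$. We show that the claim $(k',p,g)$ is valid.
Suppose that $t\in D$, $t\sqsubseteq p$, $|t|\geq k'$ and $g\leq_T u_t$.
Since $p\notin[s]$ and $|t|\geq|s|$, the strings $s$ and $t$ are
incomparable. Let $i=|t|$ and consider the claim
$$
y=(0,\;s_i\concat 0^\omega,\;\sigma_i\concat u_t).
$$
Every $t'\in D$ that is an initial segment of its path is different from $t$,
so $u_t\not\leq_T u_{t'}$. Thus $y$ is valid, and $\Phi_e(g\oplus y)$ is a
valid claim $(k,p',x')$. By the choice of $s_i$ and $\sigma_i$ we have
$t\sqsubseteq p'$, so $x'\not\leq_T u_t$. But
$x'\leq_T g\oplus y\leq_T u_t$, a contradiction.
\end{proof}

\begin{lemma} \label{implication}
Let $a,b\in L$ with $b\not\leq a$. Then $F(a\to b)\leq_M F(a)\to F(b)$,
uniformly.
\end{lemma}
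\begin{proof}
Let $K=V_a-V_b$, a nonempty clopen set. We are given
$e\concat g\in F(a)\to F(b)$. Put
$$
\Gamma(q,x)=\Phi_e\big(g\oplus 0\concat(0,q,x)\big).
$$
Then $\Gamma(q,x)\in F(b)$ whenever $q\in K$ and $(0,q,x)$ is valid.

Call a pair $(s,\sigma)$ with $[s]\subseteq K$ a {\em test\/} if the
following holds. Using only the initial segments $s$ of $q$ and $\sigma$ of
$x$, the functional $\Gamma$ outputs a tag. If the tag is $1$, it also outputs
the codes of two clopen sets $V$ and $W$, and each of $V$ and $W$ either
contains $[s]$ or is disjoint from $[s]$.
We can enumerate the tests from $e$ and $g$. By (\ref{dense}), every $q\in K$
extends the first component of some test. Since $K$ is compact, we can
therefore find tests $(s_1,\sigma_1),\ldots,(s_m,\sigma_m)$, $m\geq1$, with
$$
K=[s_1]\cup\ldots\cup[s_m].
$$
Every test extends to a valid input. So its tag is $0$, $1$ or $2$, and when
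the tag is $1$ the sets $V$ and $W$ belong to $\V$.
We distinguish three cases.

{\em Case 1. Some $(s_i,\sigma_i)$ has tag $2$.}
Run $\Gamma(s_i\concat 0^\omega,\sigma_i\concat 0^\omega)$, and let $z$
consist of the entries that follow the tag, with a zero inserted at each step
at which the next entry has not yet appeared. Then $z$ is total, and we output
$2\concat z$. Under (S1) this case does not occur. Under (S2) we have
$z\in\Z$ trivially. Under (S3) every claim is valid, so the computation yields
an element of $2\concat\Z$, and again $z\in\Z$.

{\em Case 2. Case 1 fails, and some $(s_i,\sigma_i)$ has tag $1$ and
$[s_i]\subseteq V\cap W$.}
On the valid inputs extending this test, $\Gamma$ produces a claim in
$\Y(V-W)$ and a claim in $\Y(W-V)$. Both $V-W$ and $W-V$ are disjoint from
$[s_i]$. Two applications of Lemma~\ref{extract} give an element of $\TT$,
which we output with tag~$1$.

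{\em Case 3. Otherwise.}
If $(s_i,\sigma_i)$ has tag $0$, let $W_i=V_b$. If it has tag $1$, let $W_i$
be one of its sets $V$, $W$ that is disjoint from $[s_i]$.
In either case $W_i\in\V$ and $W_i\cap[s_i]=\emptyset$, and on the valid
inputs extending the test a fixed component of the output of $\Gamma$ lies in
$\Y(W_i)$. By Lemma~\ref{extract} we can compute claims $y_i\in\Y(W_i)$.
Let $c\in L$ be such that $V_c=W_1\cap\ldots\cap W_m$.
Lemma~\ref{combine} gives an element of $F(c)$, which we output.
Since the $[s_i]$ cover $K$, the set $V_c$ is disjoint from $K$.
This means that $V_a\cap V_c\subseteq V_b$, that is, $a+c\geq b$.
Hence $c\geq a\to b$ and $F(c)\subseteq F(a\to b)$.

The only information about $L$ used by this procedure is the codes of $V_a$
and~$V_b$. All other members of $\V$ that occur in it are supplied by
$\Gamma$.
\end{proof}

\section{Embeddings into $\M$} \label{sec:M}

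For finite algebras the embedding problem was solved by the following result.

\begin{theorem} {\rm (Sorbi \cite{Sorbi1991})} \label{finite}
A finite Brouwer algebra embeds into $\M$ exactly when its $0$ is
meet-irreducible and its $1$ is join-irreducible.
\end{theorem}

\noindent
A countable Brouwer algebra need not be a union of finite subalgebras.
Even the free algebra on one generator is infinite. So one cannot reach the
countable case by passing to a limit in Theorem~\ref{finite}.
Instead we apply the lemmas of the previous section to the whole algebra
at once.

\begin{theorem} \label{main}
Let $L$ be a countable Brouwer algebra.
\begin{enumerate}[\rm (i)]
\item $L$ embeds into an interval of $\M$.
\item $L$ embeds into a factor of $\M$ if and only if $0$ is meet-irreducible
in $L$.
\item $L$ embeds into $\M$ if and only if $0$ is meet-irreducible and $1$ is
join-irreducible in $L$.
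\end{enumerate}
\end{theorem}
\begin{proof}
The conditions in (ii) and (iii) are necessary, since $\A\times\B$ has a
computable element only if $\A$ or $\B$ has one, and $\A+\B$ is empty only if
$\A$ or $\B$ is empty.

For the embeddings we use the setting in which $D=2^{<\omega}$, the $u_t$ are
any pairwise Turing incomparable functions, and $\Z=\emptyset$.
By Lemma~\ref{lattice}, $F$ is a lattice homomorphism. In particular
$F(a)+F(a\to b)\geq_M F(b)$, so that $F(a)\to F(b)\leq_M F(a\to b)$.
Together with Lemma~\ref{implication} this gives
\begin{equation} \label{arrow}
F(a)\to F(b)\equiv_M F(a\to b)\qquad\mbox{whenever } b\not\leq a.
\end{equation}
In this setting the third component of a valid claim is never computable,
and every element of every $F(c)$ contains a valid claim.
So no $F(c)$ has degree~$\0$. By (\ref{arrow}), $b\not\leq a$ then implies
$F(b)\not\leq_M F(a)$. Thus $F$ is injective on degrees.

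(i) In the interval $[F(0),F(1)]$ the implication from $F(a)$ to $F(b)$ is
$F(0)+(F(a)\to F(b))$. This is $F(a\to b)$ by (\ref{arrow}) if $b\not\leq a$,
and it is $F(0)=F(a\to b)$ if $b\leq a$. So $F$ embeds $L$ into this interval.

(ii) Redefine the image of $0$ to be $\0$. The map remains injective and
preserves joins, and it preserves meets because $0$ is meet-irreducible.
Implications $a\to b$ with $b\leq a$ or $a=0$ are trivially preserved.
In the remaining case $a$, $b$ and $a\to b$ are all nonzero, and
(\ref{arrow}) applies. So $L$ embeds into $\M/F(1)$.

(iii) Also redefine the image of $1$ to be $\1$. For $a\neq1$ the set $F(a)$
is nonempty by (\ref{dense}), so the map remains injective. It preserves
meets, and it preserves joins because $1$ is join-irreducible.
Let $b\not\leq a$, so that $a\neq 1$. If $b\neq 1$ then $a\to b\leq b<1$, and
the argument of (ii) is unaffected. If $b=1$ then $a\to b=1$ by
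join-irreducibility, and $\A\to\emptyset=\emptyset$ for every nonempty $\A$.
\end{proof}

\noindent
Countability cannot be dropped. Terwijn \cite[Theorem 5.4]{Terwijn} proved
that no uncountable Boolean algebra is a sublattice of $\M$. Adding a new
bottom and a new top to a Boolean algebra of size $\aleph_1$ gives a
Brouwer algebra that satisfies the conditions in (iii) but embeds into no
interval of $\M$.

\begin{problem}
Characterize the Brouwer algebras of size $\aleph_1$ that embed into~$\M$.
\end{problem}

\section{Embeddings into intervals} \label{sec:intervals}

The finite intervals of $\M$ are Boolean algebras
\cite[Theorem 2.10]{Terwijn}. In this section we show that all other
intervals are as rich as possible in countable subalgebras.
An arbitrary interval need not leave room for the Turing antichain used in
Theorem~\ref{main}. We replace it by a sequence of settings, one for each
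functional that has to be defeated. The construction needs the following
condition from \cite{SorbiTerwijn,Terwijn} on mass problems $\A$ and $\B$:
\begin{equation} \label{condition}
\B\times\mathcal{E}\not\leq_M\A\quad\mbox{for every finite }\mathcal{E}\subseteq\A .
\end{equation}
The first lemma is contained in the proof of \cite[Theorem 2.10]{Terwijn}.
We give a short direct argument.

\begin{lemma} {\rm (Terwijn \cite{Terwijn})} \label{room}
If $[\bfA,\bfB]$ is infinite and $\B$ has degree $\bfB$, then there is
$\A\geq_M\bfA$ such that $\A$ and $\B$ satisfy {\rm (\ref{condition})}.
\end{lemma}
\begin{proof}
If (\ref{condition}) holds for a mass problem of degree $\bfA$ we are done.
Otherwise $\bfA$ is the degree of $\B\times\{f_1\}\times\ldots\times\{f_m\}$
for certain functions $f_i$. By distributivity every $\bfX\in[\bfA,\bfB]$
satisfies
$$
\bfX=\bfX+\bfA=\bfB\times(\bfX+\{f_1\})\times\ldots\times(\bfX+\{f_m\}).
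$$
Hence for some $f=f_i$ the interval $[\{f\},\B+\{f\}]$ is infinite.
Let $\A=\{f\oplus g:g\not\leq_T f\}$. Then $\A\geq_M\{f\}\geq_M\bfA$.
A mass problem strictly above $\{f\}$ has no $f$-computable element, and so
it is above $\A$. It follows that $\B\not\leq_M\A$, since otherwise the last
interval would have at most two elements.

Suppose that $\Phi$ maps $\A$ into $\B\times\mathcal{E}$, where
$\mathcal{E}\subseteq\A$ is finite. No element of $\mathcal{E}$ is
$f$-computable, so by the Kleene--Post method there is $g\not\leq_T f$ such
that $f\oplus g$ computes no element of $\mathcal{E}$. Then
$\Phi(f\oplus g)(0)=0$, by a computation that uses only some
$\sigma\sqsubseteq g$. For every $h\not\leq_T f$ we thus have
$\Phi(f\oplus\sigma\concat h)\in 0\concat\B$. So $\B\leq_M\A$, a
contradiction.
\end{proof}

\begin{lemma} \label{witnesses}
Let $\A$ and $\B$ satisfy {\rm (\ref{condition})}. Then there is a set
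$\C=\{c_n:n\in\omega\}$, where $c_n=l_n\concat f_n$ with $f_n\in\A$ and with
distinct numbers $l_n$, and for each $n$ there is a setting, with associated
sets $\Y_n(V)$ and $\Z_n$, such that
\begin{enumerate}[\rm (i)]
\item $\Z_n$ contains all names of elements of $\B\times(\C-\{c_n\})$,
\item $\G\not\leq_M\C$, where
$\G=\{c_n\oplus y:n\in\omega,\ y\in\Y_n(2^\omega)\times\Z_n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$ we meet the requirement
$$
R_n:\quad \Phi_n(c_n)\notin\G .
$$
The idea is that $\Phi_n$ cannot always produce a solution of $\B$ or an
earlier witness, because of (\ref{condition}). If it produces a claim, we
choose the setting so that the claim is invalid. If it produces anything
else that might become useful later, we prevent this by forbidding a prefix.

{\em Stage $n$.} Let $\C_n=\{c_m:m<n\}$. Choose a number $l_n$ that has not
been used or forbidden so far. There is $f\in\A$ such that
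$\Phi_n(l_n\concat f)$ is not of either of the forms
\begin{enumerate}[(a)]
\item $c_m\oplus y$ with $m<n$,
\item $(l_n\concat f)\oplus 1\concat z$ with $z$ a name of an element of
$\B\times\C_n$.
\end{enumerate}
Indeed, the two forms are distinguished by their first entry, and from either
one we can compute an element of $\B\times\{f_m:m<n\}$. So if there were no
such $f$, condition (\ref{condition}) would fail.
Let $f_n$ be such an $f$, let $c_n=l_n\concat f_n$, and let
$w=\Phi_n(c_n)$, which may be partial.

If $w=c_n\oplus 0\concat(k,p,x)$ for some claim $(k,p,x)$, call $n$
{\em active}. Its setting is given by $D=\{p\restr k\}$,
$u_{p\restr k}=c_n$ and $\Z_n=\omega^\omega$.

Otherwise call $n$ {\em passive}. If $w$ is total, forbid the number $w(0)$.
If moreover $w=c_n\oplus 1\concat z$, where $z$ is a name of a function
$1\concat h$, also forbid $h(0)$. This ends stage $n$.

When all stages are complete, give each passive $n$ the setting in which
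$D=\emptyset$ and $\Z_n$ is the set of names of elements of
$\B\times(\C-\{c_n\})$. The active settings satisfy (S2), the passive ones
satisfy (S3), and (i) holds for both.

We verify $R_n$. If $n$ is active then $x\leq_T c_n=u_{p\restr k}$, so
$(k,p,x)$ is invalid in the $n$-th setting, and $w\notin\G$.
Let $n$ be passive and suppose that $w=c_m\oplus y\in\G$. We cannot have
$m<n$, by (a), and we cannot have $m>n$, because $w(0)=l_m$ was forbidden at
stage $n$. So $m=n$. Since $n$ is passive, $y$ is not of the form
$0\concat(k,p,x)$, and hence $y=1\concat z$ with $z\in\Z_n$.
By (b), $z$ must be a name of $1\concat c_j$ for some $j>n$.
But then $l_j$ was forbidden at stage $n$, a contradiction.
\end{proof}

\begin{theorem} \label{intervals}
Let $[\bfA,\bfB]$ be an infinite interval of $\M$ and let $L$ be a countable
Brouwer algebra. Then $L$ embeds, as a Brouwer algebra, into some interval
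$[\bfC,\bfD]\subseteq[\bfA,\bfB]$.
\end{theorem}
\begin{proof}
Take $\A$ and $\B$ from Lemma~\ref{room}, and $\C$ and the settings from
Lemma~\ref{witnesses}. Let $F_n$ be the map $F$ of Section~\ref{basic} in
the $n$-th setting, and define
$$
F^*(a)=\{c_n\oplus y:n\in\omega,\ y\in F_n(a)\}.
$$
By Lemma~\ref{witnesses}(i) there is a single procedure that, given an
element of $\B$ or some $c_m$ with $m\neq n$, produces an element of
$2\concat\Z_n$, and hence of every $F_n(a)$. We call this {\em escaping}.
It shows that
$$
\C\leq_M F^*(a)\leq_M\C+\B .
$$

The map $F^*$ is a lattice homomorphism. It is monotone, and it preserves
meets, by Lemma~\ref{lattice} and the uniformity stated there. For joins,
given $c_n\oplus y\in F^*(a)$ and $c_m\oplus y'\in F^*(b)$, we compare the
first entries to see whether $m=n$. If so we use Lemma~\ref{lattice}, and if
not we escape using $c_m$. Either way we get an element of $F_n(a+b)$, and we
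join it with $c_n$.

Next we show that for $b\not\leq a$,
\begin{equation} \label{arrowstar}
F^*(a\to b)\equiv_M\C+\big(F^*(a)\to F^*(b)\big).
\end{equation}
The left side is above the right side because it is above $\C$ and $F^*$ is
a lattice homomorphism. Conversely, let $c_n$ and
$e\concat g\in F^*(a)\to F^*(b)$ be given. For $y\in F_n(a)$ the function
$\Phi_e(g\oplus(c_n\oplus y))$ has the form $c_m\oplus y'$ with
$y'\in F_m(b)$. If $m=n$ then $y'\in F_n(b)$, and if $m\neq n$ we obtain an
element of $F_n(b)$ by escaping. This describes, uniformly in $e$, a
functional with oracle $c_n\oplus g$ that maps $F_n(a)$ into $F_n(b)$.
So we have computed an element of $F_n(a)\to F_n(b)$.
Lemma~\ref{implication}, which is uniform in the setting, turns it into an
element of $F_n(a\to b)$, and we join this with $c_n$.

If $b\not\leq a$ and $F^*(b)\leq_M F^*(a)$, then (\ref{arrowstar}) gives
$F^*(a\to b)\leq_M\C$. But $\G\leq_M F^*(a\to b)$, since every element of
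$F_n(a\to b)$ contains a valid claim or an element of $\Z_n$.
This contradicts Lemma~\ref{witnesses}(ii). So $F^*$ is injective on degrees.
As in Theorem~\ref{main}(i), it now follows from (\ref{arrowstar}) and
$\C\leq_M F^*(0)$ that $F^*$ embeds $L$ into $[F^*(0),F^*(1)]$.

Finally, in a distributive lattice the map $\bfX\mapsto\bfX\times\B$ is an
order isomorphism from $[\C,\C+\B]$ onto $[\C\times\B,\B]$. The latter
interval is contained in $[\bfA,\bfB]$ because $\C\geq_M\A\geq_M\bfA$.
The operations of a Brouwer algebra are determined by its order, so we can
take $\bfC$ and $\bfD$ to be the degrees of $F^*(0)\times\B$ and
$F^*(1)\times\B$.
\end{proof}

\section{Propositional theories}

We now draw some conclusions for propositional logic, with countably many
variables. A valuation $v$ in a Brouwer algebra interprets $\wedge$, $\vee$,
$\to$ and $\bot$ by $+$, $\times$, $\to$ and $1$. It {\em solves\/} $\varphi$
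if $v(\varphi)=0$, and $\Th(L)$ is the set of formulas solved by all
valuations in $L$. Let $\IPC$ be intuitionistic propositional logic and let
$\Jan$ be its extension by the scheme $\neg\varphi\vee\neg\neg\varphi$.
It is known that $\Th(\M)=\Jan$ (cf.\ \cite{Sorbi1991}). Theorem~\ref{main}
determines what a single valuation can solve.

A {\em theory\/} is a set of formulas that contains $\IPC$ and is closed under
modus ponens. It is {\em prime\/} if it is consistent and contains $\varphi$
or $\psi$ whenever it contains $\varphi\vee\psi$.

\begin{corollary} \label{prime}
A set $\Gamma$ is the set of formulas solved by some valuation in some factor
of $\M$ if and only if $\Gamma$ is a prime theory. It is the set of formulas
solved by some valuation in $\M$ if and only if it is a prime theory
containing $\Jan$.
\end{corollary}
\begin{proof}
The conditions are necessary because $\0$ is meet-irreducible and $\Jan$ is
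valid in $\M$. Let $\Gamma$ be a prime theory, and let $L$ be the algebra of
formulas modulo $\Gamma$, where $\varphi\leq\psi$ if $\psi\to\varphi\in\Gamma$.
This is a countable Brouwer algebra whose $0$ is the class $\Gamma$, and $0$
is meet-irreducible. If $\Gamma\supseteq\Jan$ and
$\neg(\varphi\wedge\psi)\in\Gamma$, then either $\neg\varphi\in\Gamma$, or
$\neg\neg\varphi\in\Gamma$ and hence $\neg\psi\in\Gamma$. So in that case $1$
is join-irreducible. Now apply Theorem~\ref{main}.
\end{proof}

\noindent
A formula that is not derivable from a set of hypotheses is omitted by some
prime theory containing them. Hence we have strong completeness: $\varphi$
is derivable from an arbitrary set $\Gamma$ in $\IPC$ if and only if every
valuation in a factor that solves all of $\Gamma$ solves $\varphi$, and the
same holds for $\Jan$ and valuations in $\M$.
Applying Theorem~\ref{intervals} to Lindenbaum algebras, we also see that
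every intermediate logic, whether Kripke complete or not, is the theory of a
subalgebra of a subinterval of any given infinite interval.

Skvortsova \cite{Skvortsova} constructed a factor with theory $\IPC$.
Kuyper \cite{Kuyper}, answering a question from \cite{SorbiTerwijn}, proved
that $\Th(\M/\bfB)\subseteq\Jan$ whenever $\M/\bfB$ has more than two
elements. Both results extend to all infinite intervals.

\begin{corollary}
Every infinite interval $[\bfA,\bfB]$ contains a degree $\bfD>_M\bfA$ with
$\Th([\bfA,\bfD])=\Th(\M/\bfD)=\IPC$. Moreover
$\Th([\bfA,\bfB])\subseteq\Jan$.
\end{corollary}
\begin{proof}
Embed the Lindenbaum algebra of $\IPC$ into
$[\bfC,\bfD]\subseteq[\bfA,\bfB]$, so that $\Th([\bfC,\bfD])=\IPC$.
The map $\bfX\mapsto\bfX+\bfC$ is a homomorphism of Brouwer algebras from each
of $[\bfA,\bfD]$ and $[\0,\bfD]$ onto $[\bfC,\bfD]$. So these two algebras
also have theory $\IPC$.

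The interval $[\bfA,\bfD]$ is closed under the operations $+$, $\times$ and
$\to$ of $[\bfA,\bfB]$. Hence every formula without $\bot$ or $\neg$ in
$\Th([\bfA,\bfB])$ belongs to $\IPC$. By a theorem of Jankov \cite{Jankov},
every intermediate logic with this property is contained in $\Jan$.
\end{proof}

\section{$\Pi^0_1$ classes}

The degrees of the nonempty $\Pi^0_1$ subsets of $2^\omega$ form a countable
sublattice $\Ps$ of $\M$. Binns and Simpson \cite{BinnsSimpson} embedded every
countable distributive lattice below any nonzero Muchnik degree of a
$\Pi^0_1$ class. For $\Ps$ they obtained only certain lattices, among them
the free one on countably many generators, and the general case was left open.
Cenzer and Hinman \cite{CenzerHinman} proved that $\Ps$ is dense, and
Cole \cite{Cole} embedded the free lattice into every nontrivial interval.
We show that indexing by clopen sets gives all countable distributive
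lattices, in every nontrivial interval.

Let $G=\{e:\varphi_e(e)=0\}$ and $H=\{e:\varphi_e(e)=1\}$. The class of sets
$X$ with $G\subseteq X$ and $X\cap H=\emptyset$ has the greatest degree in
$\Ps$ (cf.\ \cite[Theorem A]{Hinman}). Binns \cite{Binns} proved his splitting
theorem for $\Ps$ by splitting a c.e.\ set in two, using Sacks' preservation
method. We combine this with the device of \cite[Lemma 5.2]{Terwijn}, where
each number is enumerated along all branches of a tree except one.

\begin{lemma} \label{splitting}
Let $\P,\Q\subseteq 2^\omega$ be nonempty $\Pi^0_1$ classes with
$\Q\not\leq_M\P$. There is a partial computable function assigning to each
$n\in G$ a binary string $s_n$ of length $n$, such that the sets
$$
G_p=\{n\in G:s_n\not\sqsubseteq p\},\qquad p\in 2^\omega,
$$
satisfy $\Q\not\leq_M\P+\{G_q\}$ for every $q$ with finitely many ones.
\end{lemma}
\begin{proof}
Fix computable trees $T_\P$ and $T_\Q$ whose sets of paths are $\P$ and $\Q$,
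and enumerate $G$ without repetitions, one number per stage. List effectively
all pairs $(e_i,q_i)$ of an index and a sequence with finitely many ones.
The requirements are
$$
N_i:\quad\Phi_{e_i}(\P+\{G_{q_i}\})\not\subseteq\Q .
$$
Let $G_{i,t}$ be the part of $G_{q_i}$ enumerated before stage $t$.
Let $\ell(i,t)$ be the largest $m\leq t$ such that, for every $\rho\in T_\P$
of length $t$, the computation $\Phi_{e_i}(\rho\oplus G_{i,t}\restr t)$
gives its first $m$ values within $t$ steps and these form a string in
$T_\Q$. Stage $t$ is {\em $i$-expansionary\/} if $\ell(i,t)>\ell(i,t')$ for
all $t'<t$. Let $r(i,t)$ be the last $i$-expansionary stage $\leq t$.

{\em Stage $t$.} Let $n$ be the number entering $G$. If $n<r(i,t)$ for some
$i\leq t$, let $s_n=q_i\restr n$ for the least such $i$. Otherwise let
$s_n=0^n$.

We show by induction that there are only finitely many $i$-expansionary
stages. Suppose that $r$ bounds $r(j,t)$ for all $j<i$ and all $t$, and choose
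$t_0\geq i$ such that no number below $r$ enters $G$ from stage $t_0$ on.
At stages $t\geq t_0$ no number below $r(i,t)$ enters $G_{q_i}$.
So if $t\geq t_0$ is $i$-expansionary, then
$G_{i,t}\restr t=G_{q_i}\restr t$. If there were infinitely many such stages,
then from any $f\in\P$ we could uniformly compute
$\Phi_{e_i}(f\oplus G_{q_i})$ by waiting for them, and the result would be a
path of $T_\Q$. This contradicts $\Q\not\leq_M\P$.

Thus $\ell(i,t)$ is bounded in $t$. If $N_i$ failed, then by compactness of
$\P$ we would have $\lim_t\ell(i,t)=\infty$. So $N_i$ is met.
\end{proof}

\begin{theorem}
Let $\P<_M\Q$ be nonempty $\Pi^0_1$ subsets of $2^\omega$. Every countable
distributive lattice $L$ embeds as a lattice into the interval $[\P,\Q]$ of
$\Ps$. If $L$ has endpoints $0\neq1$ then we can map $1$ to $\Q$, and if
moreover $0$ is meet-irreducible we can also map $0$ to $\P$.
\end{theorem}
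\begin{proof}
With $G_p$ as in Lemma~\ref{splitting}, define for clopen $V$
\begin{align*}
\S(V)&=\{p\oplus X:p\in V,\ G_p\subseteq X,\ X\cap H=\emptyset\},\\
E(V)&=\Q\times(\P+\S(V)).
\end{align*}
Then $E(V)$ is a nonempty $\Pi^0_1$ class in $[\P,\Q]$, and
$E(\emptyset)\equiv_M\Q$. Since membership in a clopen set is decidable,
$E(V\cup W)\equiv_M E(V)\times E(W)$.

We check that $E(V\cap W)\equiv_M E(V)+E(W)$. The left side is above the
right side by inclusion. For the converse it suffices, by distributivity, to
compute an element of $\Q\times\S(V\cap W)$ from $p\oplus X\in\S(V)$ and
$p'\oplus X'\in\S(W)$. If $p\in W$ or $p'\in V$ we already have an element of
$\S(V\cap W)$. Otherwise $p\restr k\neq p'\restr k$, where $k$ is fixed so
that membership in $V$ and $W$ depends only on the first $k$ bits.
For $n\in G$ with $n\geq k$, the string $s_n$ is then not an initial segment
of both $p$ and $p'$, so $n\in X\cup X'$. Hence
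$X\cup X'\cup\{n\in G:n<k\}$ contains $G$ and is disjoint from $H$, and from
it we compute an element of $\Q$.

Suppose that $E(W)\leq_M E(V)$ while $U=V-W$ is nonempty. Then
$E(W)\leq_M E(U)$, so $E(U)\equiv_M E(U)+E(W)\equiv_M E(\emptyset)\equiv_M\Q$.
Choose $q\in U$ with finitely many ones. Since $q\oplus G_q\in\S(U)$ we get
$\Q\leq_M\P+\{G_q\}$, contradicting Lemma~\ref{splitting}.
So $E(W)\leq_M E(V)$ only if $V\subseteq W$.

After adding endpoints to $L$ if necessary, choose sets $V_a$ as in
(\ref{clopen}). Then $a\mapsto E(V_a)$ is a lattice embedding that maps $1$
to $\Q$. If $0$ is meet-irreducible, it remains one when the image of $0$ is
replaced by $\P$.
\end{proof}

\end{document}
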